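\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\gper}{\gamma_L^{\mathrm{per}}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Lemm--Xiang finite-size criteria\\ for spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lemm and Xiang proved a finite-size criterion for frustration-free quantum spin
systems in any dimension, with an explicit inverse-square gap threshold. We give a
short proof which needs no tuning of weights, no asymptotic expansion and no
numerical optimization. The new step is to add the squares of the Hamiltonians of
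entire lattice lines. It yields one closed formula for the threshold, which is
smaller than theirs at every subsystem size. The argument also covers the honeycomb
and triangular lattices.
\end{abstract}

\section{Introduction}
A spectral gap that survives the thermodynamic limit governs much of the low-energy
physics of a quantum spin system. It forces ground state correlations to decay
exponentially \cite{NS} and it underlies the notion of a gapped phase \cite{BMNS}.
For frustration-free Hamiltonians, Knabe \cite{K} showed that a finite computation
can certify such a gap: it is enough that the gap of a subsystem of side length
$\ell$ exceeds a threshold $t_\ell$. Gosset and Mozgunov \cite{GM} reached the
optimal order $t_\ell\sim\ell^{-2}$ in one and two dimensions by weighting the
interactions in the subsystem. Anshu \cite{A} reached it in all dimensions, with
large constants, through the detectability lemma. See \cite{LL,R} for later
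developments.

Lemm and Xiang \cite{LX} carried the weighting method to all dimensions and obtained
constants small enough for applications. Their general gap bound contains an error
term of the same order as its main term. Suppressing that term requires a finely
tuned deformation of the weights, followed by lengthy polynomial estimates. The
recent treatment by Tan, Zhang and Liao \cite{TZL} has the same error term and also
tunes the weights against it.
\textit{The purpose of this note is to show that the error term can be dropped
altogether, so that nothing has to be tuned.}

Theorem \ref{thm:main} below contains the main theorem of \cite{LX}, including its
tabulated thresholds. Its proof, in Section \ref{sec:euclid}, consists of two
operator inequalities and the sum of a parabola and of its square. Theorem
\ref{thm:other} is a supplement which recovers the other two criteria of \cite{LX} in
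the same way.

\section{Setup and main results}
Write $\Z_L=\Z/L\Z$ and place a spin of fixed finite dimension at each site of the
torus $\Lambda_L=\Z_L^D$. Let $h\neq0$ be an orthogonal projection on two spins. For
a nearest-neighbor edge $e$, oriented in the positive coordinate direction, let $h_e$
be the copy of $h$ acting on the endpoints of $e$. The Hamiltonian is
\[
H=\sum_e h_e .
\]

\begin{ass}
$H$ is frustration-free, that is, $\ker H\neq\{0\}$.
\end{ass}

For a subgraph $X$, let $H_X$ be the sum of $h_e$ over the edges of $X$. Our
subsystem is the open box $\mathcal B_\ell=\{0,\dots,\ell\}^D$, which has $\ell$
bonds along each side. The spectral gaps $\gper$ and $\gamma_\ell$ are the smallest
positive eigenvalues of $H$ and $H_{\mathcal B_\ell}$, respectively.

\subsection{Finite-size criteria on Euclidean lattices}
The criteria in question have the form $\gper\geq C\,(\gamma_\ell-t_\ell)$, with
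$C>0$ independent of $L$. The following thresholds are known.

\begin{itemize}
\item For $D=1$, Knabe \cite{K} obtained $t_\ell=\frac1\ell$, and Gosset--Mozgunov
\cite{GM} obtained $t_\ell=\frac{6}{(\ell+1)(\ell+2)}$.
\item In higher dimensions, Lemm \cite{L} obtained
$t_\ell=\frac1\ell+\frac2{\ell^2}$, and Anshu \cite{A} obtained
$t_\ell=O_D(\ell^{-2})$.
\item For $D\geq2$ and $2\leq\ell<L/2$, Lemm--Xiang \cite[Theorem 2.2]{LX} obtained
$C=(5/6)^D$ and
\begin{equation}\label{eq:LX}
t_\ell^{\mathrm{LX}}=\Big(\frac65\Big)^D\Big(\frac5{\ell^2}+\frac{300}{\ell^3}\Big),
\qquad \ell\geq10 .
\end{equation}
For $2\leq\ell\leq9$ and $D=2,3$, their thresholds are listed in Table
\ref{tab:euclid}.
\item Tan--Zhang--Liao \cite{TZL} used other weights to lower the large-$\ell$
coefficient $5(6/5)^D$ in \eqref{eq:LX} to one that grows linearly in $D$.
\end{itemize}

\begin{thm}[Main result on Euclidean lattices]\label{thm:main}
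Let $D\geq1$, $\ell\geq2$ and $L\geq\ell+2$. Then
\begin{equation}\label{eq:main}
\gper\geq\Big(\frac56\Big)^D(\gamma_\ell-t_\ell),
\end{equation}
where
\begin{equation}\label{eq:t}
t_\ell=\frac{6}{(\ell+1)(\ell+2)}
\left(\frac65\cdot\frac{(\ell+2)^2+1}{(\ell+2)(\ell+3)}\right)^{D-1}.
\end{equation}
\end{thm}

\begin{table}[h]
\centering
\begin{tabular}{l|cccccccc}
$\ell$ & 2&3&4&5&6&7&8&9\\ \hline
$D=2$, \eqref{eq:t} & 0.510&0.312&0.212&0.154&0.117&0.092&0.074&0.061\\
$D=2$, \cite{LX}    & 0.667&0.395&0.257&0.181&0.134&0.104&0.082&0.067\\ \hline
$D=3$, \eqref{eq:t} & 0.521&0.325&0.224&0.164&0.126&0.100&0.081&0.068\\
$D=3$, \cite{LX}    & 0.667&0.400&0.264&0.188&0.141&0.110&0.088&0.073
\end{tabular}
\caption{Formula \eqref{eq:t}, rounded up, and the thresholds of
\cite[Tables 1 and 2]{LX}.}
\label{tab:euclid}
\end{table}

\begin{rmk}\leavevmode
\begin{itemize}
\item[(i)] Theorem \ref{thm:main} implies all of \cite[Theorem 2.2]{LX}. The bracket
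in \eqref{eq:t} is less than $6/5$, so $t_\ell<5(6/5)^D\ell^{-2}$ for every $\ell$.
This is below \eqref{eq:LX}, and Table \ref{tab:euclid} covers $\ell\leq9$. The torus
of \cite{LX} is built from $\{0,\dots,L\}^D$ with $L>2\ell$, so it has at least
$\ell+2$ sites per side, as we require.
\item[(ii)] For $D=1$, formula \eqref{eq:t} is the threshold of \cite{GM}.
\item[(iii)] The proof is unchanged if the projections vary from edge to edge. In
that case $\gamma_\ell$ is the smallest gap among the translates of
$\mathcal B_\ell$.
\end{itemize}
\end{rmk}

\subsection{Discussion}
The method of \cite{K,GM,LX} compares $H^2$ with the sum $A$ of the squares of all
translates of a weighted box Hamiltonian. Normalize $A$ so that each $h_e^2$ has
coefficient $1$. If two edges $e,f$ touch, then $h_eh_f$ has one coefficient $\alpha$
when they are collinear and a larger coefficient $\mu^2$ when they are perpendicular.
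These terms have no sign, so the difference must be paid for.

Following \cite{L}, both \cite{LX} and \cite{TZL} pay with the inequality
$(h_e+h_f)^2\geq0$ for each touching collinear pair. An edge lies in two such pairs,
and the numerator of the threshold becomes
\begin{equation}\label{eq:old}
(1-\mu^2)+2(\mu^2-\alpha)=(1-\alpha)+(\mu^2-\alpha).
\end{equation}
For plain parabolic weights both terms on the right are of order $\ell^{-2}$, and one
gets $25/4$ in place of the constant $5$ in \eqref{eq:LX}. For this reason \cite{LX}
deforms the weights by the parameter $2(\sqrt2-1)/\ell$, which cancels the leading
order of $\mu^2-\alpha$. The signs and sizes of the remainders must then be extracted
from polynomials of degree up to twelve, and the parameter is optimized afresh for
each $\ell\leq9$. In \cite{TZL} the corresponding parameter is a root of a quadratic
equation.

We use instead that $H_\Gamma^2\geq0$ for each entire lattice line $\Gamma$. An edge
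lies on only one line, so the factor $2$ in \eqref{eq:old} becomes $1$ and $\mu$
cancels exactly. The square $H_\Gamma^2$ also produces products of distant edges, but
$H^2$ has room for all of them. What remains is the numerator $1-\alpha$ of the
one-dimensional problem.

We have not found this use of lines in the literature. The other ingredients are
known, and we reprove them. The parabolic profile is from \cite{GM}, where the idea
of weighting is traced to a calculation of Kitaev. The product weights are from
\cite{LX}, and ours are the undeformed member of the family considered there. Lemma
\ref{lm:overlap} is an autocorrelation bound in the style of \cite{GM}, proved by
level sets as in \cite{LX,TZL}. The completion of the square in Subsection
\ref{ssec:lower} appears in \cite[Appendix A]{TZL}, where it replaces the
translation-invariant excited state of \cite{GM,LX}.

\subsection{Finite-size criteria for the honeycomb and triangular lattices}
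Let $v_1,v_2$ be the standard generators of $\Z_L^2$, drawn at an angle of
$60^\circ$. We use the same subsystems as \cite{LX}.

The honeycomb torus has sites $(x,\pm)$ with $x\in\Z_L^2$, and $(x,+)$ is joined to
$(x,-)$, $(x+v_1,-)$ and $(x+v_2,-)$. The sites with $x\in\{0,\dots,\ell\}^2$ span an
$\ell\times\ell$ array of hexagons together with two dangling edges, at $x=(0,0)$ and
$x=(\ell,\ell)$. Here $\mathcal B_\ell$ is the array without the dangling edges.

The triangular torus has sites $x\in\Z_L^2$ and edges $\{x,x+v_1\}$, $\{x,x+v_2\}$
and $\{x+v_1,x+v_2\}$. Here $\mathcal B_\ell$ is the subgraph spanned by
$\{0,\dots,\ell\}^2$.

On both lattices the edges are undirected, so we follow \cite{LX} in taking $h$ to be
symmetric under exchange of the two spins. We define $H$, $\gper$ and $\gamma_\ell$
as before.

\begin{thm}[Honeycomb and triangular lattices]\label{thm:other}
Let $\ell\geq3$ and $L\geq\ell+2$. Then
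$\gper\geq\frac{25}{36}(\gamma_\ell-t_\ell)$, where
\[
t_\ell=\frac{18}{5(\ell+1)(\ell+2)}\Big(1+\frac{9}{(\ell+2)^2}\Big)
\quad\text{(honeycomb)},\qquad
t_\ell=\frac{96}{5\big((\ell+1)^2+1\big)}\quad\text{(triangular)}.
\]
\end{thm}

The corresponding theorems of \cite{LX} have prefactor $\frac12$. For $\ell\geq10$
their thresholds are $\frac{228}{55\ell^2}+\frac{108}{\ell^3}$ and
$\frac{144}{5\ell^2}+\frac{432}{\ell^3}$, while ours are below $\frac4{\ell^2}$ and
$\frac{96}{5\ell^2}$. Table \ref{tab:other} covers $\ell\leq9$.

\begin{table}[h]
\centering
\begin{tabular}{l|ccccccc}
$\ell$ &3&4&5&6&7&8&9\\ \hline
honeycomb, Theorem \ref{thm:other}  &0.245&0.150&0.102&0.074&0.056&0.044&0.036\\
honeycomb, \cite{LX}                &0.246&0.161&0.113&0.084&0.065&0.051&0.042\\ \hline
triangular, Theorem \ref{thm:other} &1.130&0.739&0.519&0.384&0.296&0.235&0.191\\
triangular, \cite{LX}               &1.318&0.872&0.628&0.476&0.373&0.301&0.248
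\end{tabular}
\caption{The thresholds of Theorem \ref{thm:other}, rounded up, and those of
\cite[Tables 3 and 4]{LX}.}
\label{tab:other}
\end{table}

\section{Proof of Theorem \ref{thm:main} on Euclidean lattices}\label{sec:euclid}

\subsection{The weighted subsystem Hamiltonians}
Let $c_0,\dots,c_{\ell-1}$ and $d_0,\dots,d_\ell$ be positive sequences, each
symmetric under reversal and nondecreasing up to its middle, with
$\sum c_i^2=\sum d_i^2=1$. Set
\[
\alpha=\sum_{i=0}^{\ell-2}c_ic_{i+1},\qquad
\beta=\sum_{i=0}^{\ell-1}d_id_{i+1},\qquad
\mu=\sum_{i=0}^{\ell-1}c_id_i,\qquad
\rho=\frac{(\sum c_i)^2}{\ell}\left(\frac{(\sum d_i)^2}{\ell+1}\right)^{D-1}.
\]
A \emph{cell} of the cycle $\Z_L$ is a site $\{i\}$ or a bond $\{i,i+1\}$. Put
$u(\{i,i+1\})=c_i$ for $0\leq i<\ell$, put $u(\{i\})=d_i$ for $0\leq i\leq\ell$, and
let $u$ vanish on all other cells. The projection $e^j$ of an edge $e$ to the $j$th
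coordinate is a bond if $e$ points in direction $j$, and a site otherwise. Define
\begin{equation}\label{eq:W}
w(e)=\prod_{j=1}^D u(e^j),\qquad W_t=\sum_e w(e-t)\,h_e,\qquad
A=\sum_{t\in\Lambda_L}W_t^2 .
\end{equation}
Thus $W_t$ involves only the edges of the translated box $B_t=\mathcal B_\ell+t$.

\begin{prop}[General gap bound]\label{prop:key}
If $\alpha,\beta\leq\mu^2$, then $\gper\geq\rho\,\gamma_\ell-(1-\alpha)$.
\end{prop}

We prove this by bounding $A$ from above and from below. The coefficients are chosen
in Subsection \ref{ssec:choice}.

\subsection{Coefficients of the auxiliary operator}
The sum over $t$ factorizes over the coordinates. Summing over ordered pairs of
edges, we therefore have $A=\sum_{e,f}K(e,f)\,h_eh_f$ with
\begin{equation}\label{eq:K}
K(e,f)=\prod_{j=1}^D k(e^j,f^j),\qquad k(I,J)=\sum_{t\in\Z_L}u(I-t)\,u(J-t).
\end{equation}
The normalization gives $k(I,I)=1$, and so $0\leq k\leq1$ by Cauchy--Schwarz.

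\begin{lm}\label{lm:overlap}
Let $I\neq J$ be cells. Then $k(I,J)$ is at most $\alpha$ for two bonds, at most
$\beta$ for two sites, and at most $\mu$ for a bond and a site. Equality holds if
$I\cap J\neq\emptyset$.
\end{lm}

\begin{proof}
Slice the function $t\mapsto u(I-t)$ into its level sets. By symmetry and
unimodality, it is a positive combination of indicators of arcs of $\Z_L$, all
centered at the midpoint of $I$ minus $\ell/2$. The overlap of two arcs of given
lengths is a nonincreasing function of the distance between their centers. For cells
of given types, $k(I,J)$ is therefore a nonincreasing function of the distance
between their midpoints. In the three cases the smallest possible distances are $1$,
$1$ and $\frac12$, and intersecting cells attain them. The values there are $\alpha$,
$\beta$ and $\mu$; no term wraps around the cycle because $L\geq\ell+2$.
\end{proof}

A \emph{line} is a cycle of $\Lambda_L$ along which only one coordinate varies. Two
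distinct edges \emph{touch} if they share a site. We have $K(e,e)=1$, and for
$e\neq f$ Lemma \ref{lm:overlap} gives the following.
\begin{itemize}
\item[(a)] If $e,f$ lie on the same line, then $K(e,f)\leq\alpha$, with equality if
they touch.
\item[(b)] If $e,f$ are perpendicular, then two factors in \eqref{eq:K} pair a bond
with a site. Hence $K(e,f)\leq\mu^2$, with equality if they touch.
\item[(c)] If $e,f$ lie on different parallel lines, then they do not touch, and some
factor pairs two distinct sites. Hence $K(e,f)\leq\beta\leq\mu^2$.
\end{itemize}

\subsection{Comparison to the squared Hamiltonian using lines}\label{ssec:upper}
We now add the squared Hamiltonians of all lines $\Gamma$. Since $\mu^2\geq\alpha$,
\[
A\leq A+(\mu^2-\alpha)\sum_\Gamma H_\Gamma^2=\sum_{e,f}M(e,f)\,h_eh_f ,
\]
where $M(e,f)=K(e,f)+\mu^2-\alpha$ if $e,f$ lie on the same line, and
$M(e,f)=K(e,f)$ otherwise. By (a)--(c),
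\[
M(e,e)=\mu^2+1-\alpha,\qquad M(e,f)=\mu^2\ \text{ if $e,f$ touch},\qquad
M(e,f)\leq\mu^2\ \text{ if $e,f$ are disjoint}.
\]
Projections on disjoint edges commute, so their product is nonnegative and we may
raise its coefficient to $\mu^2$. With $h_e^2=h_e$, this gives
\begin{equation}\label{eq:upper}
A\leq\mu^2H^2+(1-\alpha)H .
\end{equation}

\subsection{Proof of Proposition \ref{prop:key}}\label{ssec:lower}
Summing over translates gives
\[
\sum_tW_t=sH,\qquad\sum_tH_{B_t}=NH,\qquad\text{where}\quad
s=\Big(\sum c_i\Big)\Big(\sum d_i\Big)^{D-1},\quad N=\ell(\ell+1)^{D-1}.
\]
Let $P_t$ be the projection onto $(\ker H_{B_t})^\perp$, so that
$\gamma_\ell P_t\leq H_{B_t}$. Every $h_e$ with $e$ in $B_t$ vanishes on
$\ker H_{B_t}$, so $W_tP_t=P_tW_t=W_t$. For real $a$ it follows that
\[
0\leq(W_t-a\gamma_\ell P_t)^2\leq W_t^2-2a\gamma_\ell W_t+a^2\gamma_\ell H_{B_t}.
\]
We sum over $t$ and take $a=s/N$ to get
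\begin{equation}\label{eq:lower}
\sum_tW_t^2\geq\frac{s^2}{N}\,\gamma_\ell H .
\end{equation}
Since $s^2/N=\rho$, inequalities \eqref{eq:upper} and \eqref{eq:lower} yield
$\mu^2H^2\geq\big(\rho\gamma_\ell-(1-\alpha)\big)H$. Evaluate this in an eigenvector
of $H$ with eigenvalue $\gper$, divide by $\gper$, and use $\mu\leq1$. \qed

\subsection{Choice of coefficients and conclusion}\label{ssec:choice}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The parabola $p_m(i)=i(m-i)$ satisfies
\[
S_m=\sum_{i=0}^m p_m(i)=\frac{m^3-m}{6},\qquad
Q_m=\sum_{i=0}^m p_m(i)^2=\frac{m^5-m}{30},\qquad
\eps_m=\frac{S_m}{Q_m}=\frac{5}{m^2+1}.
\]
Put $n=\ell+1$ and choose
\begin{equation}\label{eq:cd}
c_i=\frac{p_n(i+1)}{\sqrt{Q_n}},\qquad d_i=\frac{p_{n+1}(i+1)}{\sqrt{Q_{n+1}}}.
\end{equation}
(The numerators count the subintervals of $\{0,\dots,\ell\}$ containing the given
cell. So $W_0$ is proportional to the sum of the Hamiltonians of all rectangular
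boxes inside $\mathcal B_\ell$.)

Multiplying $p_m(i-1)+p_m(i+1)=2p_m(i)-2$ by $p_m(i)$ and summing over $0<i<m$ gives
\[
\alpha=1-\eps_n\ \leq\ \beta=1-\eps_{n+1}.
\]
Next, $p_{n+1}(i)=p_n(i)+i$, and $\sum_{i=0}^m i\,p_m(i)=\frac m2S_m$ by symmetry.
Hence $\sum_{i=0}^n p_n(i)p_{n+1}(i)$ equals both $Q_n+\frac n2S_n$ and
$Q_{n+1}-\frac{n+1}2S_{n+1}$. Multiplying these two expressions and dividing by
$Q_nQ_{n+1}$, we find
\begin{equation}\label{eq:mu}
\mu^2=\Big(1+\frac n2\,\eps_n\Big)\Big(1-\frac{n+1}2\,\eps_{n+1}\Big)
=\beta+\frac{(n-1)(n-2)}{20}\,\eps_n\eps_{n+1}\geq\beta .
\end{equation}
So Proposition \ref{prop:key} applies. Finally, $\rho=r_n\,r_{n+1}^{D-1}$, where
\[
r_m=\frac{S_m^2}{(m-1)Q_m}=\frac{m(m+1)}{6}\,\eps_m
=\frac56\cdot\frac{m(m+1)}{m^2+1}\geq\frac56 .
\]
Thus $\rho\geq(5/6)^D$ and $(1-\alpha)/\rho=\frac{6}{n(n+1)}\,r_{n+1}^{1-D}=t_\ell$.
The proposition reads $\gper\geq\rho(\gamma_\ell-t_\ell)$. This proves
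\eqref{eq:main} if $\gamma_\ell\geq t_\ell$, and otherwise \eqref{eq:main} is
trivial.
\end{proof}

\section{Proof of Theorem \ref{thm:other} on the honeycomb and triangular lattices}

\subsection{The auxiliary operator}
We keep the coefficients \eqref{eq:cd}, now with $n\geq4$. On either lattice an edge
$e$ is determined by its two coordinate projections $e^1,e^2$, which are cells (the
labels $\pm$ are ignored). Give each edge of $\mathcal B_\ell$ the weight
$u(e^1)u(e^2)$.

The translations and the rotation by $120^\circ$ about a site generate a group $G$ of
order $3L^2$, which acts simply transitively on the edges. Let $W_g$ be the image of
the weighted Hamiltonian under $g\in G$, and set $A=\frac13\sum_gW_g^2$. The proof of
\eqref{eq:lower} gives $A\geq\frac{s^2}{3N}\gamma_\ell H$, where now $s$ is the total
weight and $N$ is the number of edges of $\mathcal B_\ell$.

Write $s_c=\sum c_i$ and $s_d=\sum d_i$. We have
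\[
\frac{S_m^2}{Q_m}=\frac56\Big(m-\frac{2m}{m^2+1}\Big),\qquad
\frac{m^2p_m(1)^2}{Q_m}=\frac{30m(m-1)}{(m+1)(m^2+1)} .
\]
The first quantity is at least $\frac56(m-\frac12)$ for $m\geq4$. The second equals
$\frac{72}{17}$ for $m=4$ and is less than $4$ for $m\geq5$. Therefore
\begin{equation}\label{eq:small}
s_c^2\geq\frac56\Big(\ell+\frac12\Big),\qquad
s_d^2\geq\frac56\Big(\ell+\frac32\Big),\qquad
c_0\leq\frac{21}{10n},\qquad d_0\leq\frac2{n+1}.
\end{equation}
It follows that
\begin{align*}
\text{honeycomb:}\quad& s=2s_cs_d+s_d^2-2d_0^2\geq\tfrac52(\ell+\tfrac23),
&& N=3\ell^2+4\ell-1\leq3(\ell+\tfrac23)^2,\\
\text{triangular:}\quad& s=2s_cs_d+s_c^2\geq\tfrac52(\ell+\tfrac12),
&& N=3\ell^2+2\ell\leq3(\ell+\tfrac12)^2 .
\end{align*}
In both cases $A\geq\frac{25}{36}\gamma_\ell H$. Put $\kappa=(\mu^2+2\mu)/3$, so that
$\alpha\leq\beta\leq\mu^2\leq\kappa\leq1$. As in Subsection \ref{ssec:lower}, the
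theorem follows once we show
\begin{equation}\label{eq:goal}
A\leq\kappa H^2+\tfrac{25}{36}\,t_\ell\,H .
\end{equation}

For the moment, include the two dangling honeycomb edges in the weighted Hamiltonian,
with weight $d_0^2$. On both lattices the coefficient $K(e,f)$ of $h_eh_f$ in $A$ is
then the average of $k(e^1,f^1)k(e^2,f^2)$ over the three rotations of the pair. For
distinct parallel edges, Lemma \ref{lm:overlap} gives $K(e,f)\leq\beta\leq\kappa$.
For nonparallel edges, one rotation has two bond--site factors and the other two
rotations have one each, so $K(e,f)\leq\kappa$.

It remains to raise the coefficients of touching pairs to exactly $\kappa$. A
\emph{tripod} $Y$ consists of three edges meeting at a site at mutual angles of
$120^\circ$. Each edge lies in two tripods, and each pair of edges meeting at
$120^\circ$ lies in one.

\subsection{The honeycomb lattice}
With the dangling edges included, every touching pair has $K(e,f)=\kappa$. Removing
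them raises no coefficient, and it lowers that of every touching pair by
$\delta=\frac23c_0d_0^3$. Indeed, $G$ acts simply transitively on the unordered pairs
meeting at a $+$ site, and likewise for $-$ sites. Each of these two classes loses
exactly two pairs of nonzero weight, both with weight product $c_0d_0^3$. Arguing as
in Subsection \ref{ssec:upper}, we get
\[
A\leq A+\delta\sum_YH_Y^2\leq\kappa H^2+(1-\kappa+2\delta)H .
\]
With $q=n(n+1)\geq20$, formula \eqref{eq:mu} gives
\[
1-\mu^2=\frac{15q+10}{4(q^2+2q+2)}\leq\frac{15}{4(q+1)}
\leq1-\Big(1-\frac{15}{8q}\Big)^2,
\]
where the last step is equivalent to $q\geq15$. Hence
$1-\kappa\leq\frac43(1-\mu)\leq\frac5{2q}$. By \eqref{eq:small}, also
$2\delta\leq\frac5{2q}\cdot\frac9{(n+1)^2}$. These two bounds add up to
$\frac{25}{36}t_\ell$, which proves \eqref{eq:goal}.

\subsection{The triangular lattice}
Lines now run in three directions. Distinct edges on the same line have
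$K(e,f)\leq\kappa'=(2\alpha+\alpha^2)/3\leq\kappa$, with equality if they touch. For
touching nonparallel edges, two of the three rotations contain a bond--bond factor.
It equals $1$ if the angle is $60^\circ$ and $\alpha$ if the angle is $120^\circ$.
The coefficients are thus $\kappa$ and $\kappa-\delta$, respectively, where now
$\delta=\frac23\mu(1-\alpha)$. Arguing once more as in Subsection \ref{ssec:upper},
\[
A\leq A+(\kappa-\kappa')\sum_\Gamma H_\Gamma^2+\delta\sum_YH_Y^2
\leq\kappa H^2+(1-\kappa'+2\delta)H .
\]
Both $1-\kappa'$ and $2\delta$ are at most $\frac43\eps_n$, and
$\frac83\eps_n=\frac{25}{36}t_\ell$. This proves \eqref{eq:goal}, and with it Theorem
\ref{thm:other}. \qed

\begin{thebibliography}{99}
\bibitem{A} A.~Anshu, \emph{Improved local spectral gap thresholds for lattices of
finite size}, Phys.\ Rev.\ B \textbf{101} (2020), 165104.

\bibitem{BMNS} S.~Bachmann, S.~Michalakis, B.~Nachtergaele and R.~Sims,
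\emph{Automorphic equivalence within gapped phases of quantum lattice systems},
Comm.\ Math.\ Phys.\ \textbf{309} (2012), 835--871.

\bibitem{GM} D.~Gosset and E.~Mozgunov, \emph{Local gap threshold for
frustration-free spin systems}, J.\ Math.\ Phys.\ \textbf{57} (2016), 091901.

\bibitem{K} S.~Knabe, \emph{Energy gaps and elementary excitations for certain
VBS-quantum antiferromagnets}, J.\ Stat.\ Phys.\ \textbf{52} (1988), 627--638.

\bibitem{L} M.~Lemm, \emph{Finite-size criteria for spectral gaps in $D$-dimensional
quantum spin systems}, Contemp.\ Math.\ \textbf{741} (2020), 121--132.

\bibitem{LL} M.~Lemm and A.~Lucia, \emph{On the critical finite-size gap scaling for
frustration-free Hamiltonians}, arXiv:2409.09685.

\bibitem{LX} M.~Lemm and D.~Xiang, \emph{Quantitatively improved finite-size criteria
for spectral gaps}, J.\ Phys.\ A \textbf{55} (2022), 295203. Numbering refers to
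arXiv:2112.07756.

\bibitem{NS} B.~Nachtergaele and R.~Sims, \emph{Lieb--Robinson bounds and the
exponential clustering theorem}, Comm.\ Math.\ Phys.\ \textbf{265} (2006), 119--130.

\bibitem{R} K.~S.~Rai, I.~Kull, P.~Emonts, J.~Tura, N.~Schuch and F.~Baccari,
\emph{A hierarchy of spectral gap certificates for frustration-free spin systems},
Quantum \textbf{10} (2026), 2065.

\bibitem{TZL} H.~Tan, Q.~Zhang and Y.~Liao, \emph{Sharp high-dimensional threshold in
the product-weighted Knabe spectral-gap criterion}, arXiv:2612.35848.
\end{thebibliography}

\end{document}
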